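\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\renewcommand{\P}{\mathbf P}
\renewcommand{\O}{\mathcal O}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\HH}{\mathbb H}
\newcommand{\field}{\Bbbk}
\newcommand{\ub}{\mathfrak u}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\demo}{\noindent {\sc Proof.}\;}

\begin{document}
\title[The incomplete Segre imbedding]{Equations and syzygies of the incomplete Segre imbedding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parbox{12.3cm}{\small
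{\sc Abstract.}
The product and the Jacobian of two binary forms define an imbedding of $\P^m\times\P^n$ in $\P^{2(m+n)-1}$. We show that the ideal of the image is generated by the maximal minors of two matrices of linear forms. Its minimal free resolution consists of two Eagon--Northcott complexes and one further linear strand, all of whose terms we determine. We also find the ideal and the Betti numbers for any number of forms.

For an arbitrary connected reductive group, we show that there is a unique minimal set of transvectants which determines all the others, that it has at most $\text{rank}+1$ members, and that the corresponding image is again cut out by maximal minors. Together with a formula for the minimal equation of the Jacobian, this solves the three problems posed by Abdesselam and Chipalkatti in their paper on the redundancy of the higher transvectants.}

\bigskip

\tableofcontents

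\section{Introduction}

A pair of binary forms can be rebuilt, up to the obvious scaling, from its product and its Jacobian. Abdesselam and Chipalkatti \cite{AC1} deduced this from their classification of the quadratic syzygies between transvectants, and then posed three problems:
\begin{enumerate}
\item find the equations satisfied by the product and the Jacobian;
\item find the minimal equation of the Jacobian over the covariants of the product;
\item for representations of $SL_N$, find transvectants which determine the rest.
\end{enumerate}
They treated the first two for a pair of quadratics, and gave an example for the third. We solve all three. The results are stated in \S\ref{results}, and earlier work is discussed in \S\ref{earlier}.

We use \cite{GY} for classical invariant theory, and \cite{Eis,Wey} for determinantal ideals. The base field $\field$ is algebraically closed of characteristic zero, and $\P U$ denotes the space of lines in $U$.

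\subsection{}
Let $S_m$ be the $SL_2$-representation of binary $m$-ics, written as polynomials of degree $\le m$ in a variable $t$. For $A\in S_m$ and $B\in S_n$, the first two transvectants are
\[ \ub_0=AB,\qquad \ub_1=(A,B)_1=\frac{1}{mn}\,(nA'B-mAB'). \]
More generally, fix $s\ge2$ positive integers $m_1,\dots,m_s$ with sum $N$. Given $A_i\in S_{m_i}$, put
\[ P=A_1\cdots A_s,\qquad J_i=m_i(N-m_i)\,(A_i,P/A_i)_1. \]
The $J_i$ add up to zero, so $(P,J_1,\dots,J_s)$ lies in a representation $W\simeq S_N\oplus S_{N-2}^{\oplus(s-1)}$. The resulting morphism
\[ \sigma:\P S_{m_1}\times\dots\times\P S_{m_s}\lra\P W \]
will be called the {\sl incomplete Segre imbedding}. For $s=2$ it is the map $(A,B)\mapsto[\ub_0,\ub_1]$ of \cite{AC1}. Let $Y$ be its image, and $I_Y\subseteq R=\Sym W^*$ the ideal of $Y$.

\subsection{}
Now let $(P,J_1,\dots,J_s)$ be an arbitrary point of $W$, and consider
\begin{equation}\label{Phi}
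\Phi_i:S_{m_i}\lra S_{N+m_i-2},\qquad A\longmapsto m_iN\,(A,P)_1-A\,J_i.
\end{equation}
This is a matrix of linear forms on $W$. Over a point of $Y$ it annihilates $A_i$. Hence its maximal minors, which have degree $m_i+1$, generate an ideal $I_i\subseteq I_Y$. The Eagon--Northcott complex $E^{(i)}$ of $\Phi_i$ has terms $E^{(i)}_0=R$ and
\[ E^{(i)}_p=\wedge^{m_i+p}S_{N+m_i-2}\otimes\Sym^{p-1}S_{m_i}\otimes R(-m_i-p),\qquad 1\le p\le N-1. \]
Put $E=E^{(1)}\otimes_R\dots\otimes_RE^{(s)}$.

\begin{Example}\rm
For two quadratics, $\Phi_1$ and $\Phi_2$ are $5\times3$ matrices. The minors of each form a copy of $\wedge^3S_4\simeq S_6\oplus S_2$. By the theorem below, these are the twenty cubic generators which were found by machine computation in \cite{AC1}.
\end{Example}

\subsection{Results}\label{results}

\begin{Theorem}\label{main}\sl
For all $s\ge2$ and $m_1,\dots,m_s\ge1$, the following hold.
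\begin{enumerate}
\item $I_Y=I_1+\dots+I_s$.
\item The graded piece $(R/I_Y)_d$ is isomorphic to $\bigotimes_i\Sym^dS_{m_i}$ for $d\ge N-2$. For $d\le N-1$ it is resolved by the degree $d$ part of $E$.
\item The natural map
\[ (E_p\otimes_R\field)_{p+j}\lra\Tor^R_p(R/I_Y,\field)_{p+j} \]
is bijective for $j\le N-3$ and injective for $j=N-2$. If some $m_i\ge2$, then the target is zero for $j\ge N-1$.
\end{enumerate}
\end{Theorem}

Thus, if some $m_i\ge2$, all rows of the Betti table before row $N-2$ are those of $E$. Row $N-2$ is the last, and it is determined by the Hilbert function given in (2). For two forms the answer is as follows.

\begin{Theorem}\label{two}\sl
Let $s=2$ and $(m_1,m_2)=(m,n)$, with $m,n\ge2$. Then $I_1\cap I_2$ is generated by a space of forms of degree $N$ isomorphic to $\Sym^{m-1}S_N\otimes\Sym^{n-1}S_N$, and it has a linear resolution $C_\bullet\otimes R$ of length $2N-3$. The minimal free resolution of $I_Y$ has terms
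\[ E^{(1)}_{p+1}\;\oplus\;E^{(2)}_{p+1}\;\oplus\;C_{p-1}\otimes R(-N-p+1),\qquad 0\le p\le 2N-2, \]
where $C_{-1}=0$ and the $C_p$ are given by formula (\ref{characters}) below. In particular, the maximal minors of $\Phi_1$ and $\Phi_2$ generate $I_Y$ minimally.
\end{Theorem}

The minimal equation of $\ub_1$ is found in \S\ref{minimal}. For the third problem, let $G$ be a connected reductive group with irreducible representations $V_\lambda,V_\mu$. Write $\lambda_\alpha=\langle\lambda,\alpha^\vee\rangle$, and let $\Sigma$ be the set of simple roots $\alpha$ with $\lambda_\alpha\mu_\alpha\neq0$. Each summand of
\begin{equation}\label{WG}
W=V_{\lambda+\mu}\oplus\bigoplus_{\alpha\in\Sigma}V_{\lambda+\mu-\alpha}
\end{equation}
occurs exactly once in $V_\lambda\otimes V_\mu$. A collection of transvectants is the same thing as an equivariant linear map $\pi$ out of $V_\lambda\otimes V_\mu$.

\begin{Theorem}\label{reductive}\sl
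The following are equivalent:
\begin{enumerate}
\item $\pi(A\otimes B)$ determines $A\otimes B$, for all $A\in V_\lambda$ and $B\in V_\mu$;
\item $\pi$ induces a closed imbedding of $\P V_\lambda\times\P V_\mu$;
\item $\pi$ is nonzero on every summand of (\ref{WG}).
\end{enumerate}
The image of $\P V_\lambda\times\P V_\mu$ in $\P W$ is defined, as a scheme, by the maximal minors of the two matrices of linear forms (\ref{PhiG}).
\end{Theorem}

In this generality we do not claim that the minors generate the homogeneous ideal.

\subsection{Earlier work}\label{earlier}
The closest result is the theorem of Raicu, Sam, Weyman and Yang \cite{RSWY}, that the ideal of $a$-th powers of binary forms is generated by the maximal minors of one matrix. We use their duality for symmetric powers of a two-term complex (Lemma~\ref{duality}). In their situation, it controls the ideal from the degree of the generators onwards. Here it gives agreement of the two ideals only in degrees $\ge N-1$, whereas the generators lie in degrees $m_i+1$. Sections \ref{low}--\ref{proofmain} bridge this gap.

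Describing such an image by the solvability of a differential equation is an idea used in \cite{AC2} for Wronskian combinants. The quotient $S_{m+n}\oplus S_{m+n-2}$ of $S_m\otimes S_n$ underlies the proof of the canonical ribbon conjecture by Raicu and Sam \cite{RS}, who study its Koszul module. The components $V_{\lambda+\mu-\alpha}$ are familiar from the work of Wahl \cite{Wahl} and Kumar \cite{Kumar} on Gaussian maps. A criterion for exterior squares, analogous to the equivalence in Theorem~\ref{reductive}, is due to Papadima and Suciu \cite{PS}.

\section{Symmetric powers of a two-term complex}

Complexes are indexed homologically, so that $[r]$ raises degrees by $r$. For a complex $\C$ of sheaves on $X$, write $\HH_q(\C)=\HH^{-q}(X,\C)$. The group $H^b$ of a term in degree $a$ contributes to $\HH_{a-b}$. In particular,
\begin{equation}\label{trunc}
\HH_q(\C)=\HH_q(\tau_{\ge q}\,\C),
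\end{equation}
where $\tau_{\ge q}$ is the truncation which retains the homology sheaves in degrees $\ge q$.

\subsection{}
Let $X$ be a smooth projective variety with an exact sequence of vector bundles
\begin{equation}\label{four}
0\lra\E\lra\F\lra W^*\otimes\O\lra L\lra0,
\end{equation}
where $L$ is a line bundle and $\E$ has rank $r$. Let $\C=[\F\to W^*\otimes\O]$, in degrees $1$ and $0$. Then $\K_d=\Sym^d\C$ has the term $\wedge^a\F\otimes\Sym^{d-a}W^*$ in degree $a$. Locally $\C$ is the sum of $L$, $\E[1]$ and a contractible complex. Hence the homology sheaves of $\K_d$ are the vector bundles $\wedge^i\E\otimes L^{d-i}$, for $0\le i\le d$.

The next lemma and its proof are taken from \cite[\S3]{RSWY}.

\begin{Lemma}\label{duality}\sl
(a) For $0\le d\le e$, there is a morphism $\K_e\to\K_d\otimes L^{e-d}$ which is an isomorphism on homology in degrees $\le d$.

(b) In the derived category, $\K_r\simeq\K_r^\vee\otimes\det\E\otimes L^r\,[r]$.
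\end{Lemma}
\demo Let $\theta:\C\to L$ be the augmentation. It extends to a derivation $\K_e\to\K_{e-1}\otimes L$, which is multiplication by $e-i$ on the $i$-th homology sheaf. Iterating gives (a).

Let $\C'=\ker\theta$. The inclusion $\E[1]\to\C'$ is locally a homotopy equivalence. Since $L$ has rank one, the formula $\delta(x\otimes y)=x\otimes\theta(y)-y\otimes\theta(x)$ defines a chain map $\C\otimes\C\to\C'\otimes L$. Viewing symmetric powers as symmetric tensors, we get a pairing
\[ \K_r\otimes\K_r\lra\Sym^r(\C\otimes\C)\lra\Sym^r(\C'\otimes L)\simeq\det\E\otimes L^r\,[r]. \]
That it is perfect can be checked locally, so we may assume $\C=L\oplus\E[1]$. Then $\delta$ kills $L\otimes L$ and $\E\otimes\E$, and it is $\pm1$ on the two mixed summands. Hence the pairing between $\wedge^i\E\otimes L^{r-i}$ and $\wedge^{r-i}\E\otimes L^i$ is a nonzero multiple of the exterior product. \qed

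\subsection{}
For $d\in\mathbf Z$ and $1\le j\le r$, define
\[ \Theta_d=\K_r\otimes L^{d-r},\qquad \D_{j,d}=\K_{r-j}^\vee\otimes\det\E\otimes L^{d-j}\,[r]. \]
Dualise the morphism $\K_r\to\K_{r-j}\otimes L^j$ and apply (b). This gives a morphism $\D_{j,d}\to\Theta_d$ which is an isomorphism on homology in degrees $\ge j$, and whose source has no other homology. Therefore
\begin{equation}\label{D}
\tau_{\ge j}\,\Theta_d\simeq\D_{j,d}.
\end{equation}
By (a), we have $\K_d\simeq\Theta_d$ for $d\ge r$, and there is a distinguished triangle
\begin{equation}\label{triangle}
\D_{d+1,d}\lra\Theta_d\lra\K_d\qquad\text{for $0\le d<r$.}
\end{equation}

\subsection{}\label{data}
Let $U_1,\dots,U_s$, $F_1,\dots,F_s$ and $W$ be vector spaces, with $\dim U_i=m_i+1$ and $\dim F_i=f_i$. Suppose we are given a multilinear map $\sigma:\prod U_i\to W$ and bilinear maps $\varphi_i:U_i\times W\to F_i$ satisfying the following hypothesis.

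\smallskip
\noindent(H) {\sl For all nonzero $A_i\in U_i$, the solutions $w$ of the system $\varphi_i(A_i,w)=0$ $(1\le i\le s)$ form a line, spanned by $\sigma(A_1,\dots,A_s)$.}
\smallskip

Let $X=\prod\P U_i$, and let $\O(e_i)$ be the pullback of $\O(1)$ from the $i$-th factor. By (H), the transposes of the $\varphi_i$ fit into a sequence (\ref{four}) with
\[ \F=\bigoplus_iF_i^*\otimes\O(-e_i),\qquad L=\O(1,\dots,1),\qquad r=\sum_if_i-\dim W+1. \]
We have $\det\E=\O(-f_1,\dots,-f_s)\otimes L$. Hence $\D_{j,d}$ is built from the terms
\begin{equation}\label{terms}
\Sym^{r-j-|k|}W\otimes\bigotimes_i\Big(\wedge^{k_i}F_i\otimes\O\big((k_i-f_i+d-j+1)\,e_i\big)\Big),
\end{equation}
placed in degree $r-|k|$. Here $k\in\mathbf N^s$ and $|k|=\sum k_i\le r-j$. (We suppress the constant factors $\det F_i^*$.) We shall repeatedly use the K\"unneth formula, and the fact that $\O(c)$ on $\P^m$ has only $H^0$ if $c\ge0$, no cohomology if $-m\le c<0$, and only $H^m$ otherwise.

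Let $R=\Sym W^*$. Regard $\varphi_i$ as a matrix $U_i\to F_i$ of linear forms, with ideal $I_i$ of $(m_i+1)$-minors and Eagon--Northcott complex $E^{(i)}$. Let $E=\bigotimes E^{(i)}$, and write $H_q=H_q(E)$, so that $H_0=R/\sum I_i$.

The sum $\K=\bigoplus_d\K_d$ is the Koszul complex over $R\otimes\O_X$ on the coordinates of the $\varphi_i(A_i,w)$. It is the tensor product over $R$ of $s$ Koszul complexes, one on each $\P U_i$. The derived global sections of the $i$-th one are represented by $E^{(i)}$. This is the geometric construction of the Eagon--Northcott complex (see \cite[\S6.1]{Wey}), and it commutes with specialisation of the matrix. Therefore
\[ (H_q)_d=\HH_q(\K_d). \]
The augmentation $\K_d\to L^d$ induces the substitution map
\[ \sigma^*:(H_0)_d\lra M_d:=H^0(X,L^d)=\bigotimes_i\Sym^dU_i^*. \]

\begin{Proposition}\label{high}\sl
If $d\ge r$ and $d\ge f_i-m_i$ for all $i$, then $\sigma^*:(H_0)_d\to M_d$ is bijective. Consequently $\sigma$ induces a closed imbedding $X\to\P W$, whose image is defined as a scheme by $\sum I_i$.
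\end{Proposition}
\demo By (\ref{D}) there is a triangle $\D_{1,d}\to\K_d\to L^d$, whose first term is to be read as zero if $r=0$. The twists in (\ref{terms}) are $k_i-f_i+d\ge-m_i$, so the terms of $\D_{1,d}$ have no higher cohomology. They lie in degrees $\ge1$. Hence $\HH_0(\D_{1,d})=\HH_{-1}(\D_{1,d})=0$, which proves the first claim. For large $d$, the composite of $\sigma$ with the $d$-th Veronese map is therefore the imbedding given by $|L^d|$, and $\sum I_i$ agrees in degree $d$ with the ideal of the image. \qed

\section{The ideal of the incomplete Segre imbedding}

\subsection{}
We return to binary forms. Put $Q_i=(J_i+m_iP')/N$, and let $p_a$ and $q_{i,a}$ be the coefficients of $t^a$ in $P$ and $Q_i$. Then $W$ is the space of tuples $(P,Q_1,\dots,Q_s)$ such that
\[ \deg P\le N,\qquad\deg Q_i\le N-1,\qquad q_{i,N-1}=m_i\,p_N,\qquad\sum_iQ_i=P'. \]
In these coordinates $\sigma$ is given by $P=\prod A_i$ and $Q_i=A_i'P/A_i$. The map (\ref{Phi}) is $N$ times
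\[ \varphi_i(A,w)=PA'-Q_iA\;\in\;F_i=S_{N+m_i-2}. \]

Suppose that $\varphi_i(A_i,w)=0$ for all $i$, with every $A_i$ nonzero. Then $Q_i=PA_i'/A_i$. Summing over $i$ gives $P'=P\sum A_i'/A_i$, so $P$ is a scalar multiple of $\prod A_i$. Thus (H) holds. Since $\dim W=s(N-1)+2$, we have
\begin{equation}\label{numbers}
r=N-1,\qquad f_i=r+m_i,\qquad\sum_im_i=r+1.
\end{equation}
By Proposition~\ref{high}, $(H_0)_d=M_d$ for $d\ge r$. It remains to understand the degrees below $r$.

\subsection{}\label{low}
We first bound the higher homology of $E$.

\begin{Lemma}\label{vanish}\sl
If $q\ge1$ and $d\le r+q-1$, then $(H_q)_d=0$.
\end{Lemma}
\demo We claim that
\begin{equation}\label{claim}
\HH_q(\D_{j,d})=0\qquad\text{if $q\ge0$ and $j\ge d-r+1$.}
\end{equation}
Indeed, by (\ref{numbers}) the $i$-th twist in (\ref{terms}) is then at most $k_i-m_i$. Suppose that such a term has nonzero $H^b$. Each factor either contributes $H^0$, in which case $k_i\ge m_i$, or contributes $m_i$ to $b$. Hence $b+|k|\ge\sum m_i=r+1$. The term contributes to $\HH_q$ with $q=r-|k|-b\le-1$, which proves the claim.

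Now let $q,d$ be as in the statement. By (\ref{trunc}), (\ref{D}) and (\ref{claim}), we have $\HH_q(\Theta_d)=0$; for $q>r$ this is automatic. This settles the case $d\ge r$. For $0\le d<r$, use the triangle (\ref{triangle}) and the vanishing of $\HH_{q-1}(\D_{d+1,d})$. \qed

\begin{Lemma}\label{edge}\sl
The natural map $(E_p\otimes\field)_{p+j}\to\Tor_p^R(H_0,\field)_{p+j}$ is injective for $j\le r-1$ and bijective for $j\le r-2$. The module $H_0$ has no socle in degrees $\le r-2$.
\end{Lemma}
\demo The differentials of $E$ vanish modulo the maximal ideal. The map in question is therefore the edge map of a spectral sequence
\[ \Tor^R_p(H_q,\field)\Longrightarrow E_{p+q}\otimes\field. \]
Its kernel is filtered by subquotients of the $\Tor_{p-q}(H_q,\field)_{p+j}$ with $q\ge1$, and its cokernel by subquotients of the $\Tor_{p-q-1}(H_q,\field)_{p+j}$. By Lemma~\ref{vanish}, $\Tor_a(H_q,\field)$ lives in degrees $\ge a+r+q$. Hence the first groups vanish for $j\le r-1$, and the second for $j\le r-2$.

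Finally take $p=\dim W$. Then $\Tor_p(H_0,\field)_{p+j}$ is the socle of $H_0$ in degree $j$. But $E_p=0$, since $E$ has length $s(N-1)=\dim W-2$. \qed

\subsection{}
The degree $r-1$ escapes this argument. We reach it by restricting to the hyperplane $p_N=0$. Hypothesis (H) fails there, because the system has a nonzero solution only when one of the $A_i$ has a root at infinity. However, the Koszul complex breaks into pieces, one for each factor, for which (H) does hold.

\begin{Lemma}\label{hyperplane}\sl
Multiplication by $p_N$ is injective from $(H_0)_{r-1}$ to $(H_0)_r$.
\end{Lemma}
\demo Let $\N_1=\K\otimes_RR/(p_N)$. By the long exact sequence, it suffices to show that the degree $r$ part of $\HH_1(\N_1)$ is zero.

Let $a_i\in H^0(X,\O(e_i))$ be the coefficient of $t^{m_i}$ in $A_i$, and put
\[ \ell_i=m_i\,p_{N-1}-q_{i,N-2}\in W^*. \]
Since $\sum\ell_i=p_{N-1}$, the linear forms $p_N,\ell_1,\dots,\ell_s$ are independent. On the hyperplane $p_N=0$, the top coefficient of $\varphi_i(A_i,w)$, that of $t^{N+m_i-2}$, factors as $\ell_i\,a_i$.

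For $1\le h\le s+1$, let
\[ W_h=\{p_N=\ell_1=\dots=\ell_{h-1}=0\}\subseteq W,\qquad R_h=\Sym W_h^*. \]
The top coefficients of $\varphi_1,\dots,\varphi_{h-1}$ vanish identically on $W_h$. Let $\N_h$ be the Koszul complex over $R_h\otimes\O_X$ on all the other coefficients of $\varphi_1,\dots,\varphi_s$, twisted by $T_h=\O(-e_1-\dots-e_{h-1})$. For $h=1$ this agrees with the definition above.

For $h\le s$, let $X_h\subseteq X$ be the divisor $a_h=0$. Multiplication by $a_h$ gives an exact sequence
\[ 0\to R_{h+1}\otimes\O(-e_h)\to(R_h\otimes\O_X)/(\ell_ha_h)\to R_h\otimes\O_{X_h}\to0. \]
Tensor it with $T_h$, and with the Koszul complex on the coefficients used in $\N_h$ other than $\ell_ha_h$. We obtain a triangle
\begin{equation}\label{pieces}
\N_{h+1}\lra\N_h\lra\N_h'.
\end{equation}
Here $\N_h'$ is $T_h$ times the Koszul complex of \S\ref{data} for the following modified data:
\begin{itemize}
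\item $U_h$ is replaced by the polynomials of degree $\le m_h-1$, so that $X$ becomes $X_h$;
\item $W$ is replaced by $W_h$;
\item for $i\le h$, the space $F_i$ is replaced by the polynomials of degree $\le N+m_i-3$.
\end{itemize}

These data satisfy (H). Indeed, the equations which have been dropped hold identically, so we need only check that $\sigma(A_1,\dots,A_s)\in W_h$ when $a_h=0$. Clearly $p_N=0$. For $i\ne h$, let $c$ be the coefficient of $t^{N-m_i-1}$ in $P/A_i$, which has degree at most $N-m_i-1$. Then $p_{N-1}=a_ic$ and $q_{i,N-2}=m_ia_ic$, so $\ell_i=0$.

Both $\sum f_i$ and $\dim W$ have dropped by $h$, so $r$ is unchanged. Write $m_i'$ for the dimensions of the factors of $X_h$, so that $\sum m_i'=r$. Consider $\D_{1,r}\otimes T_h$ for the modified data. By (\ref{terms}), its twist in the $i$-th factor is $k_i-m_i'$, in each of the three cases $i<h$, $i=h$ and $i>h$. Since $|k|\le r-1$, some $i$ has $0\le k_i<m_i'$. Hence no term has any cohomology. The degree $r$ part of $\N_h'$ therefore has the same hypercohomology as the sheaf $L^r\otimes T_h$ on $X_h$. In particular, its $\HH_1$ is zero.

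Finally, the degree $r$ part of $\N_{s+1}$ is built from line bundles
\[ \O(-k_1-1,\dots,-k_s-1),\qquad k\in\mathbf N^s,\quad|k|\le r. \]
Since $\sum m_i=r+1$, some $i$ has $k_i<m_i$, so these have no cohomology. Descending induction on $h$ in (\ref{pieces}) completes the proof. \qed

\subsection{The proof of Theorem~\ref{main}}\label{proofmain}
The kernel of $\sigma^*:H_0\to M$ is $I_Y/\sum I_i$. It vanishes in degrees $\ge r$. If it were nonzero, then it would contain a socle element of degree $\le r-1$. This is excluded by Lemmas \ref{edge} and \ref{hyperplane}, which proves (1).

Lemma~\ref{vanish} shows that $E$ resolves $H_0$ in degrees $\le r$. To finish (2), we must show that the injection $(H_0)_{r-1}\to M_{r-1}$ is bijective. Take $d=r-1$ in (\ref{triangle}). The middle term $\K_r\otimes L^{-1}$ is built from the line bundles displayed at the end of the last proof, so it has no hypercohomology. The first term is $\O(-f_1,\dots,-f_s)[r]$. Hence
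\[ (H_0)_{r-1}\simeq H^{r+1}\big(X,\O(-f_1,\dots,-f_s)\big), \]
which has dimension $\prod_i\binom{r-1+m_i}{m_i}=\dim M_{r-1}$.

The first sentence of (3) is Lemma~\ref{edge}. For the second, consider the local cohomology of $R/I_Y$ at the maximal ideal. The module $H^1$ is $M/\sigma^*(R)$, and it vanishes in degrees $\ge N-2$. The only other nonzero module is $H^{N+1}=\bigoplus_dH^N(X,L^d)$, which vanishes in degrees $\ge-\max m_i$. If $\max m_i\ge2$, then $R/I_Y$ has regularity at most $N-2$. \qed

\section{Two forms}

Throughout this section $s=2$ and $(m_1,m_2)=(m,n)$, with $m,n\ge2$. Thus $\dim W=2N$.

\subsection{The proof of Theorem~\ref{two}}
Suppose that $PA'=Q_iA$ for some nonzero $A\in S_{m_i}$. If $P=0$, then $Q_1=Q_2=0$. Otherwise $Q_i/P=A'/A$ has simple poles at some of the roots of $P$, with residues in $\{1,\dots,m_i\}$, and it vanishes at infinity. For a given $P$, this leaves finitely many choices of $Q_i$. Hence $I_i$ has codimension at least $N-1$, which is the generic value. By \cite[Theorem~A2.10]{Eis}, $E^{(i)}$ is a resolution of $R/I_i$.

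Put $K=I_1\cap I_2$. Then $H_1=\Tor_1^R(R/I_1,R/I_2)=K/I_1I_2$, and $I_1I_2$ begins in degree $N+2$. By Lemma~\ref{vanish}, $K$ vanishes in degrees $\le N-1$. By Theorem~\ref{main}, we have an exact sequence
\begin{equation}\label{MV}
0\lra K\lra I_1\oplus I_2\lra I_Y\lra0,
\end{equation}
in which $I_1$, $I_2$ and $I_Y$ have regularity at most $N-1$. Hence $K$ has regularity at most $N$. It is therefore generated in degree $N$, with a linear resolution whose terms we write as $C_p\otimes R(-N-p)$.

The comparison maps from this resolution to those of $I_1$ and $I_2$ have entries of degrees $n-1$ and $m-1$. These are positive, so the mapping cone of (\ref{MV}) is a minimal resolution of $I_Y$. Since $\dim W<(m+1)(n+1)$, the variety $Y$ is not linearly normal, and $R/I_Y$ has depth one. Thus $I_Y$ has projective dimension $2N-2$. The resolutions of $I_1$ and $I_2$ have length $N-2$, so $C_\bullet$ has length $2N-3$.

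Next, $C_0=K_N=\HH_1(\D_{1,N})$. The twists in (\ref{terms}) are $(k_1-m+1,\,k_2-n+1)$, with $k_1+k_2\le N-2$. Only $k=(m-1,n-1)$ has any cohomology. All our constructions are equivariant, and Hermite reciprocity gives
\[ C_0\simeq\wedge^{m-1}S_{N+m-2}\otimes\wedge^{n-1}S_{N+n-2}\simeq\Sym^{m-1}S_N\otimes\Sym^{n-1}S_N. \]
Finally, in the representation ring of $SL_2$, linearity of the resolution gives
\begin{equation}\label{characters}
[C_p]=\sum_{a=0}^p(-1)^a\,[\wedge^{p-a}W]\,[K_{N+a}].
\end{equation}
For $d\ge N$, sequence (\ref{MV}) and Theorem~\ref{main} give
\[ [K_d]=[(I_1)_d]+[(I_2)_d]-[\Sym^dW]+[\Sym^dS_m]\,[\Sym^dS_n], \]
and $[(I_i)_d]$ is read off from $E^{(i)}$. \qed

\begin{Example}\rm
For a quadratic and a cubic, $Y$ is a fivefold in $\P^9$. The Betti numbers $\dim\Tor_p(R/I_Y,\field)_{p+j}$ with $p\ge1$ are
\[ \begin{array}{c|ccccccccc}
j\,\backslash\,p&1&2&3&4&5&6&7&8&9\\ \hline
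2&20&45&36&10&&&&&\\
3&35&210&553&840&810&510&205&48&5
\end{array} \]
The first row is $E^{(1)}$. The second is the sum of $E^{(2)}$, of ranks $35,84,70,20$, and of $C_\bullet$, of ranks $126,483,820,810,\dots$, moved one step to the right.
\end{Example}

\subsection{The minimal equation of $\ub_1$}\label{minimal}
The second problem is elementary. It rests on the classical device of associated forms (cf.\ \cite[\S131]{GY}). Let $P=\ub_0$ be generic, and define a monic polynomial of degree $N$ in $z$ by
\[ \chi(z)=\frac1P\sum_{k=0}^N\frac{P^{(k)}}{k!}\,(-NP)^k\,(z+P')^{N-k}. \]
Let $\Gamma$ be its companion matrix, and $\Gamma^{[m]}$ the matrix of $\Gamma$ acting as a derivation on the $m$-th exterior power.

\begin{Proposition}\sl
The minimal polynomial of $\ub_1$ over $\field(p_0,\dots,p_N,t)$ is
\[ \det\Big(z-\frac{1}{mn}\,\Gamma^{[m]}\Big), \]
and its coefficients are covariants of $\ub_0$.
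\end{Proposition}
\demo Let $t_1,\dots,t_N$ be the roots of $P$, and put
\[ z_i=\frac{NP}{t-t_i}-P'=(N-1)\Big(t-t_i,\frac{P}{t-t_i}\Big)_1. \]
Taylor's formula for $P(t_i)=0$ around $t$ shows that the $z_i$ are the roots of $\chi$. The second expression for $z_i$ shows that their symmetric functions are covariants. The eigenvalues of $\Gamma^{[m]}$ are the sums $\sum_{i\in I}z_i$ with $|I|=m$. These are distinct, and the Galois group of $P$ permutes them transitively. Finally, $mn\,\ub_1=NA'B-mP'$ is the sum which corresponds to the roots of $A$. \qed

\section{Reductive groups}

\subsection{}
Let $e_\alpha,f_\alpha$ be Chevalley generators for the simple roots $\alpha$, and let $\xi_\lambda$ be the linear form on $V_\lambda$ which extracts the highest weight coefficient. Identify $A\in V_\lambda$ with the function $g\mapsto\xi_\lambda(g^{-1}A)$ on $G$. By the Borel--Weil theorem, $V_\lambda$ becomes the space of regular functions which transform by $\lambda^{-1}$ under right translation by the opposite Borel subgroup. Multiplication of functions is then the projection $V_\lambda\otimes V_\mu\to V_{\lambda+\mu}$.

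Let $\partial_\alpha$ be the left-invariant vector field such that $(\partial_\alpha A)(g)=\xi_\lambda(e_\alpha g^{-1}A)$. It kills $V_\lambda$ if $\lambda_\alpha=0$. For $A\in V_\lambda$ and $B\in V_\mu$, define the Jacobian
\[ (A,B)_\alpha=\mu_\alpha\,(\partial_\alpha A)\,B-\lambda_\alpha\,A\,(\partial_\alpha B). \]
This is zero for $\alpha\notin\Sigma$. For $\alpha\in\Sigma$, the linear form
\[ \mu_\alpha\,(\xi_\lambda e_\alpha)\otimes\xi_\mu-\lambda_\alpha\,\xi_\lambda\otimes(\xi_\mu e_\alpha) \]
is nonzero and vanishes on the image of every $f_\beta$. Hence $(A,B)_\alpha$ is a nonzero projection to $V_{\lambda+\mu-\alpha}$. The weight space of $\lambda+\mu-\alpha$ in $V_\lambda\otimes V_\mu$ is two-dimensional. If $v,v'$ are highest weight vectors of $V_\lambda,V_\mu$, then the only highest weight vector in it is, up to a scalar,
\begin{equation}\label{hw}
\lambda_\alpha\,v\otimes f_\alpha v'-\mu_\alpha\,f_\alpha v\otimes v'.
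\end{equation}

\subsection{The proof of Theorem~\ref{reductive}}
Define $\sigma(A,B)=(AB,\{(A,B)_\alpha\})\in W$. Write a point of $W$ as $w=(P,\{J_\alpha\})$, with $J_\alpha=0$ for $\alpha\notin\Sigma$, and put
\begin{equation}\label{PhiG}
\begin{aligned}
\varphi_1(A,w)&=\{(A,P)_\alpha-A\,J_\alpha\}_\alpha,\\
\varphi_2(B,w)&=\{(B,P)_\alpha+B\,J_\alpha\}_\alpha,
\end{aligned}
\end{equation}
where $\alpha$ runs over all the simple roots. We verify (H).

Let $A,B\ne0$. Then $AB\ne0$, because $G$ is connected. The Leibniz rule gives $(A,AB)_\alpha=A\,(A,B)_\alpha$ and $(B,AB)_\alpha=-B\,(A,B)_\alpha$. So $\sigma(A,B)$ is a nonzero solution of the system.

Conversely, let $w$ be a solution. The $\alpha$-component of $B\varphi_1+A\varphi_2$ gives
\[ (\lambda_\alpha+\mu_\alpha)\,\big(P\,\partial_\alpha(AB)-AB\,\partial_\alpha P\big)=0. \]
If $\lambda_\alpha+\mu_\alpha=0$, then $\partial_\alpha$ kills $A$, $B$ and $P$. In either case it kills the rational function $P/AB$. This function is also right-invariant under the opposite Borel subgroup, whose Lie algebra together with the $e_\alpha$ generates that of $G$. Hence $P=c\,AB$ for a constant $c$. The equation $\varphi_1=0$ then gives $J_\alpha=c\,(A,B)_\alpha$, which proves (H).

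By Proposition~\ref{high}, $\sigma$ is a closed imbedding whose image is defined by the maximal minors of (\ref{PhiG}). If (3) holds, then $\ker\pi$ has no constituent in common with $W$, so $\sigma$ factors through $\pi$. This gives (2), and (2) clearly implies (1).

Finally, suppose that (3) fails. Then $\pi$ kills either $v\otimes v'$ or one of the vectors (\ref{hw}). In both cases two distinct decomposable tensors have the same image, so (1) fails. \qed

\medskip

The reconstruction only requires linear algebra. If $w=\sigma(A,B)\neq0$ and $\varphi_1(A_1,w)=0$, then (H) makes $A_1B$ proportional to $AB$. So $A$ spans the kernel of the first matrix in (\ref{PhiG}), and likewise $B$ spans the kernel of the second.

\begin{Example}\rm
For special linear groups, the indispensable transvectants correspond to the partition $\lambda+\mu$, and to the partitions obtained from it by moving one box from row $i$ to row $i+1$, where $\lambda_i>\lambda_{i+1}$ and $\mu_i>\mu_{i+1}$.

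For $SL_3$ and $\lambda=\mu=(2,1)$, it is shown in \cite{AC1} that the invariant $\ub_{(0)}$ is redundant. In fact both transvectants of type $(2,1)$ are redundant as well, and none of $\ub_{(4,2)},\ub_{(3)},\ub_{(3,3)}$ can be omitted. For the square of the seven-dimensional representation of $G_2$, the indispensable components are those of dimensions $27$ and $14$.
\end{Example}

\end{document}
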